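\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
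\newcommand{\bb}{\mathbf{b}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\oW}{\overline{W}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title{Sharp convergence rates for non-separable extended\\ mean field games with volatility control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponent for the convergence of open-loop Nash equilibria in monotone games where the players interact through states and controls, and may control the volatilities of both the idiosyncratic and the common noise. No separability is assumed, and the estimates hold for each player. Let $m$ be the number of coordinates through which the players interact. The mean-square error decays with exponent $\min\{\frac12,\frac2m\}$ when the marginal costs are Lipschitz, with exponent $\min\{1,\frac23+\frac2{3m},\frac12+\frac2m\}$ when the costs are $C^{1,1}$, and with exponent $1$ when the marginal costs have a bounded Lipschitz derivative in the measure. Examples show that none of these exponents can be improved. Thus the rate $1/N$ of Bayraktar and Horikawa survives the removal of separability, but not the removal of smoothness.
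\end{abstract}

\tableofcontents

\section{Introduction}
We study the mean field limit of the symmetric games considered by Bayraktar and Horikawa \cite{BH}. Player $i\in\{1,\dots,N\}$ chooses an open-loop control $\alpha^i$ and has the state
\begin{equation}\label{eq:state}
dX^i_t=b_t(X^i_t,\alpha^i_t,\xi^N_t)\,dt+\sigma_t(X^i_t,\alpha^i_t,\xi^N_t)\,dW^i_t+\sigma^0_t(X^i_t,\alpha^i_t,\xi^N_t)\,dW^0_t,
\end{equation}
where $\xi^N_t=L^N(\bs X_t,\bs\alpha_t)$ is the empirical measure of the state-control pairs. The player's cost is
\begin{equation}\label{eq:cost}
J^i(\bs\alpha)=\E\Big[\int_0^Tf_t(X^i_t,\alpha^i_t,\xi^N_t)\,dt+g\big(X^i_T,L^N(\bs X_T)\big)\Big].
\end{equation}
In the mean field game (MFG), $\xi^N_t$ is replaced by the law of a representative state-control pair given $W^0$. We compare a Nash equilibrium (NE) $(X^{N,i},\alpha^{N,i})_i$ with conditionally independent copies $(X^i,\alpha^i)_i$ of the mean field equilibrium (MFE), by means of
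\begin{equation}\label{eq:err}
\Err_N:=\max_{1\le i\le N}\E\Big[\sup_{t\le T}|X^{N,i}_t-X^i_t|^2+\int_0^T|\alpha^{N,i}_t-\alpha^i_t|^2dt\Big].
\end{equation}

Under a monotonicity condition, \cite[Theorem 2.14]{BH} gives the rate $1/N$ for the average over $i$. It uses two further hypotheses. The dependence on a player's control must be separated from the dependence on the law of the controls. Also, the coefficients of the Hamiltonian system must have two bounded Lipschitz derivatives in the measure. One would like the rate $1/N$ for every player with neither hypothesis.

We show that separability can be dropped, that the bound holds for every player, and that smoothness can be reduced but not dropped. We then find the exponents that replace $1$. If the interaction involves $m$ coordinates, Theorems \ref{thm:main} and \ref{thm:lower} give the following optimal exponents of $1/N$ in $\Err_N$.
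\begin{center}
\begin{tabular}{ll}
\toprule
Regularity & Optimal exponent\\
\midrule
Lipschitz marginal costs & $\lambda_0(m):=\min\{\frac12,\frac2m\}$\\[3pt]
$C^{1,1}$ costs & $\lambda_1(m):=\min\{1,\ \frac23+\frac2{3m},\ \frac12+\frac2m\}$\\[3pt]
Marginal costs with a bounded Lipschitz $L$-derivative & $1$\\
\bottomrule
\end{tabular}
\end{center}
The three terms in $\lambda_1$ are active for $m\le2$, $2\le m\le8$ and $m\ge8$, respectively. In particular $\lambda_1>\frac12$ in every dimension, while the rate $1/N$ fails for $C^{1,1}$ costs as soon as $m\ge3$.

The proof has four steps:
\begin{enumerate}[label=(\roman*)]
\item use monotonicity to bound the error of each player by a sampling error for conditionally independent variables;
\item prove a pointwise bound on the martingale integrand of the limiting forward-backward equation (FBSDE), which supplies the moments needed to estimate this sampling error;
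\item estimate the bias of a $C^{1,1}$ function of an empirical measure one dyadic scale at a time;
\item construct games that saturate this estimate at its worst scale.
\end{enumerate}

\subsection{Literature review}
MFGs originate in \cite{HMC,LL}. Rates of convergence were obtained in \cite{CDLL} from a smooth solution of the master equation; see \cite{AL} for recent sharp estimates on marginals by that route. For games with interaction through the controls, Djete \cite{Dj} proved convergence by compactness. Lauri\`ere and Tangpi \cite{LT} and Possama\"i and Tangpi \cite{PT} obtained rates under smallness or dissipativity conditions.

Three papers are closest to ours. Jackson and Tangpi \cite{JT} combined the coupling of \cite{LT} with the monotonicity method of \cite{HP,PW}. They obtained the rate $1/N$ for smooth games with controlled volatility and interaction through the states. Bayraktar and Horikawa \cite{BH} extended this to separable interaction through the controls. Jackson and M\'esz\'aros \cite{JM1} treated non-separable $C^2$ costs for constant volatility and $b=a\in\R^n$, with the exponent $\lambda_0(n)$. They also treated closed-loop equilibria, and in \cite{JM2} they solved the master equation for $C^5$ data. The data of \cite{JM1} satisfy the hypotheses of Theorem \ref{thm:main}(b), which gives the larger exponent $\lambda_1(2n)$. (In \cite{JM1} each player is omitted from the empirical measure that he faces; we keep the convention of \cite{BH}.)

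Step (i) follows the coupling strategy of \cite{LT,JT,BH}. The fixed point that replaces separability comes from \cite{JM1}, and we solve it by the Browder--Minty theorem as in \cite{LLLM}. The weight in our monotonicity condition is close in spirit to the transformations of \cite{BM}.

Step (ii) removes the obstacle pointed out in \cite[Remark 2.15]{BH}. Pointwise bounds of this kind are known when the diffusion coefficient does not depend on the martingale integrand \cite{RSZ}. We obtain them by resampling the noise on a short interval, a device due to Geiss and Ylinen \cite{GY}.

Step (iii) uses the dyadic partitions of \cite{DSS,FG}. Dimension-free sampling estimates for smoother functionals appear in \cite{DLR,CST,ST}. Optimal rates for value functions in mean field control, a different problem, are studied in \cite{DDJ,Mu}. We have not found the exponent $\lambda_1$ in the literature.

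\subsection{Structure of this paper}
Section \ref{sec:setting} states the assumptions and results. Section \ref{sec:smp} characterizes the equilibria. Section \ref{sec:proof} proves the upper bounds, and Section \ref{sec:example} proves the lower bounds. Appendix \ref{app:fbsde} treats monotone FBSDEs, and Appendix \ref{app:sampling} contains the sampling estimates.

\section{Setting and main results}\label{sec:setting}
\subsection{Notation}
We write $\cP_q(\R^k)$ for the laws with $M_q(\mu):=(\int|u|^qd\mu)^{1/q}<\infty$, and $\cW_q$ for the Wasserstein distance. Lipschitz continuity in a measure refers to $\cW_2$ unless stated otherwise. We put $L^N(\bs u)=\frac1N\sum_i\delta_{u^i}$.

Derivatives in a measure are $L$-derivatives \cite[Chapter 5]{CD}, and $C^1$ means that the lift to $L^2$ is continuously differentiable. A function $\Phi$ on $\cP_2(\R^k)$ belongs to $\cD(L,K)$ if it has an $L$-derivative $\partial\Phi(\mu)(u)$, continuous in $u$, such that
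\[
|\partial\Phi(\mu)(u)|\le L,\qquad|\partial\Phi(\mu)(u)-\partial\Phi(\mu')(u)|\le K\,\cW_2(\mu,\mu')\qquad\text{for all }u,\mu,\mu'.
\]
For vector-valued functions this is understood componentwise.

The symbol $\Delta$ denotes the difference of two objects of the same kind. Constants $C$ depend only on the dimensions, on $T$, on the constants in the assumptions in force (including $\|\kappa\|_{C^1}$ below), and on a bound for the moment of $\mu_0$ that is assumed finite.

\subsection{Probabilistic setup}
We use the canonical space of \cite{BH}. It carries independent $d$-dimensional Brownian motions $W^0,\dots,W^N$ and, independently of them, i.i.d.\ initial states $X^i_0$ with law $\mu_0\in\cP_2(\R^n)$. These generate the augmented filtration $\mathbb F^N$. Expectation and law conditional on $W^0$ are denoted by $\E^1$ and $\cL^1$. The MFG lives on the space with $N=1$, where we omit the player's index.

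As usual, $\mathbb H^2$ is the space of progressive processes with $\|U\|^2:=\E\int_0^T|U_t|^2dt<\infty$, and $\mathbb S^2$ is the space of continuous adapted processes with $\E\sup_t|U_t|^2<\infty$. For $N$-tuples we put $\|\bs U\|_\av^2=\frac1N\sum_i\|U^i\|^2$.

Let $\oW^i=(W^i,W^0)$. For $v=(v',v'')\in\R^n\times\R^{n\times2d}$ we abbreviate $v\,d\bW^i_t:=v'dt+v''d\oW^i_t$. With $\bb=(b,(\sigma,\sigma^0))$, equation \eqref{eq:state} reads $dX^i_t=\bb_t(X^i_t,\alpha^i_t,\xi^N_t)\,d\bW^i_t$.

\subsection{The $N$-player game}
Controls are $\R^\ell$-valued elements of $\mathbb H^2$. A profile $\bs\alpha$ is a NE if each $\alpha^i$ minimizes \eqref{eq:cost} when the other controls are held fixed.

\begin{assump}\label{as:basic}
The data are Borel measurable, and there are $L,\gamma>0$ such that, for every $t$:
\begin{enumerate}[label=(\roman*)]
\item $\bb_t(x,a,\xi)=A_tx+D_ta+\beta_t(\xi)$, where $A_t,D_t$ are linear maps, $\beta_t$ is $C^1$, and $|A_t|$, $|D_t|$, $|\beta_t(\delta_0)|$, $|\partial_\xi\beta_t|$ are at most $L$.
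\item $f_t$ and $g$ are $C^1$, and $|f_t(0,0,\delta_0)|\le L$. Each first derivative is bounded by $L$ times the sum of $1$, the norms of its Euclidean arguments, and $M_2$ of its measure argument. The maps $\partial_xf_t$ and $G:=\partial_xg$ are $L$-Lipschitz, and $\partial_af_t$ is $L$-Lipschitz in $(x,\xi)$.
\item For all square-integrable $X,\alpha,\alpha'$,
\[
\E\big[\big(\partial_af_t(X,\alpha,\cL(X,\alpha))-\partial_af_t(X,\alpha',\cL(X,\alpha'))\big)\cdot(\alpha-\alpha')\big]\ge\gamma\,\E|\alpha-\alpha'|^2.
\]
\end{enumerate}
\end{assump}

For $\theta=(x,p)$ with $p=(y,z)\in\R^n\times\R^{n\times2d}$, the Hamiltonian is
\[
H_t(\theta,a,\xi)=f_t(x,a,\xi)+p\cdot\bb_t(x,a,\xi).
\]

\begin{remark}
Assumption \ref{as:basic} follows from \cite[Assumptions 2.4 and 2.6]{BH}. There, $\partial_xH$ is Lipschitz uniformly in $p$, which forces $\partial_x\bb_t$ to be constant. Convexity of $H$ in $a$ for every $p$ forces $\bb_t$ to be affine in $a$, and the coefficient of $a$ is constant because $\bb_t$ is Lipschitz. So (i) is no restriction.

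Under separability, $\partial_af$ depends on $\xi$ only through the first marginal $\mu$, and (iii) reduces to strong convexity in $a$. The Lipschitz continuity of $\partial_af$ in $(x,\mu)$ follows from that of $\partial_xf$ and $\partial_\mu f$ in $a$, by comparing mixed second differences. Its linear growth follows from convexity and the quadratic growth of $f$.
\end{remark}

\begin{lemma}\label{lem:opt}
Under Assumption \ref{as:basic} there are Borel maps $\varphi_t(\rho)$ and $\Lambda_t(\theta,\rho)$, Lipschitz and of linear growth uniformly in $t$, with the following properties. The point $\Lambda_t(\theta,\rho)$ is the unique minimizer of $H_t(\theta,\cdot,\varphi_t(\rho))$. The measure $\varphi_t(\rho)$ is the image of $\rho$ under $\theta\mapsto(x,\Lambda_t(\theta,\rho))$. For all square-integrable $\Theta=(X,Y,Z)$ and $\alpha$,
\begin{equation}\label{eq:residual}
\gamma\,\|\alpha-\Lambda_t(\Theta,\cL(\Theta))\|_{L^2}\le\|\partial_aH_t(\Theta,\alpha,\cL(X,\alpha))\|_{L^2}.
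\end{equation}
\end{lemma}
\begin{proof}
In (iii), let the two pairs equal $(x,a)$ and $(x,a')$ on an event of probability $\eps$. Off that event let them coincide, with conditional law $\xi$. Dividing by $\eps$ and letting $\eps\to0$ shows that $\partial_aH_t(\theta,\cdot,\xi)$ is $\gamma$-strongly monotone. Hence the minimizer of $H_t(\theta,\cdot,\xi)$ is unique and Lipschitz in $(\theta,\xi)$.

Let $\Theta$ be the identity map under $\rho$. The operator $\alpha\mapsto\partial_aH_t(\Theta,\alpha,\cL(X,\alpha))$ on $L^2(\rho)$ is continuous and strongly monotone. By the Browder--Minty theorem it has a unique zero $\hat\alpha$, which is Borel in $t$ because its graph is Borel. Put $\varphi_t(\rho)=\cL(X,\hat\alpha)$ and define $\Lambda$ as the minimizer. Then $\hat\alpha=\Lambda_t(\cdot,\rho)$ $\rho$-a.e., and (iii) gives \eqref{eq:residual}.

For a coupling $(\Theta,\Theta')$ of $\rho$ and $\rho'$, apply \eqref{eq:residual} with $\alpha=\Lambda_t(\Theta',\rho')$. The right side is at most $C\|\Delta\Theta\|_{L^2}$, so $\varphi_t$ is Lipschitz, and then so is $\Lambda_t$. Taking $\Theta=0$ and $\alpha=0$ bounds $\Lambda_t(0,\delta_0)$.
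\end{proof}

We collect the coefficients in the Lipschitz maps
\[
\Pi_t(\theta,a,\xi):=\big(\bb_t(x,a,\xi),\,\partial_xH_t(\theta,a,\xi),\,a\big),\qquad\Gamma_t(\theta,\rho):=\Pi_t\big(\theta,\Lambda_t(\theta,\rho),\varphi_t(\rho)\big).
\]
We write $\Gamma=(B,\Sigma,F,\Lambda)$, where $B$ is the drift and the $n\times2d$ matrix $\Sigma$ contains both volatilities.

Given points $(\theta^j,a^j)_{j\le N}$, put $\zeta^j=\partial_aH_t(\theta^j,a^j,L^N(\bs x,\bs a))$. Applied to the uniform law on $\{1,\dots,N\}$, inequality \eqref{eq:residual} bounds $\cW_2^2(L^N(\bs x,\bs a),\varphi_t(L^N(\bs\theta)))$ by $\frac CN\sum_j|\zeta^j|^2$. Strong convexity in $a$ then gives
\begin{equation}\label{eq:empres}
\big|\Pi_t(\theta^i,a^i,L^N(\bs x,\bs a))-\Gamma_t(\theta^i,L^N(\bs\theta))\big|^2\le C\Big(|\zeta^i|^2+\frac1N\sum_j|\zeta^j|^2\Big).
\end{equation}

\subsection{The mean field game}
Given an adapted flow $\xi_t$ and a terminal law $\mu_T$, both functions of $W^0$, the representative player minimizes
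\[
J(\alpha)=\E\Big[\int_0^Tf_t(X_t,\alpha_t,\xi_t)\,dt+g(X_T,\mu_T)\Big],\qquad dX_t=\bb_t(X_t,\alpha_t,\xi_t)\,d\bW_t.
\]
\begin{definition}
An MFE is a control $\alpha$, together with $(\xi,\mu_T)$, such that $\alpha$ is optimal for this problem, $\xi_t=\cL^1(X_t,\alpha_t)$ for a.e.\ $t$, and $\mu_T=\cL^1(X_T)$.
\end{definition}
An MFE is a measurable function of $(W^0,X_0,W)$. Evaluating this function at $(W^0,X^i_0,W^i)$ gives the conditionally i.i.d.\ copies $(X^i,\alpha^i)$ in \eqref{eq:err}. They solve the same equations, driven by $\oW^i$; see \cite[Appendix B]{BH}.

\subsection{Main convergence result}
For a $C^1$ function $\kappa:[0,T]\to[0,\infty)$, set
\begin{align*}
\cK_t(x,b,s)&=\dot\kappa_t|x|^2+\kappa_t\big(2x\cdot b+|s|^2\big),\\
\cM_t(x,y,z;b,s,\phi)&=x\cdot\phi-y\cdot b-z\cdot s-\cK_t(x,b,s).
\end{align*}

\begin{assump}\label{as:mono}
There are $c>0$ and $\kappa$ as above such that, for all $t$ and all square-integrable $\Theta,\Theta'$,
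\begin{equation}\label{eq:mono}
\E\,\cM_t(\Delta\Theta;\Delta B,\Delta\Sigma,\Delta F)\ge c\,\E|\Delta X|^2,\qquad\E[\Delta X\cdot\Delta G]\ge(c-\kappa_T)\,\E|\Delta X|^2.
\end{equation}
Here $\Delta B=B_t(\Theta,\cL(\Theta))-B_t(\Theta',\cL(\Theta'))$, and similarly for $\Sigma$, $F$ and $G$.
\end{assump}

Taking uniform laws on $N$ points gives the version of \eqref{eq:mono} for empirical measures. The small-event argument of Lemma \ref{lem:opt} gives a \emph{frozen} version: when both coefficients are evaluated at the same measure,
\begin{equation}\label{eq:frozen}
\cM_t(\Delta\theta;\Delta B,\Delta\Sigma,\Delta F)\ge c|\Delta x|^2,\qquad\Delta x\cdot\Delta G\ge(c-\kappa_T)|\Delta x|^2.
\end{equation}
Indeed, off the small event $\cM_t$ equals $-\kappa_t|\Delta\Sigma|^2\le0$.

\begin{remark}
The case $\kappa=0$ is \cite[Assumption 2.12]{BH}. The weight also covers the semi-monotonicity condition of \cite{JM1}. In that paper $b=a$, the volatility is constant, and
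\[
\E[\Delta\partial_xf\cdot\Delta X+\Delta\partial_af\cdot\Delta\alpha]\ge C_a\E|\Delta\alpha|^2-C_x\E|\Delta X|^2,\qquad\E[\Delta G\cdot\Delta X]\ge-C_g\E|\Delta X|^2,
\]
with $C_x,C_g\ge0$ and $C_a>TC_g+T^2C_x/2$. For small $c$, put $u_t=C_g+c+(C_x+c)(T-t)$ and $\kappa_t=u_t/(1-C_a^{-1}\int_t^Tu_s\,ds)$. Then $-\dot\kappa\ge C_x+c+\kappa^2/C_a$, which gives \eqref{eq:mono}.
\end{remark}

The next two assumptions are used only to improve the rate.

\begin{assump}[$C^{1,1}$ costs]\label{as:C11}
The derivatives $\partial_af_t$, $\partial_\xi f_t$ and $\partial_\mu g$ are $L$-Lipschitz in all their arguments, and $\beta_t\in\cD(L,L)$.
\end{assump}

\begin{assump}\label{as:smooth}
We have $G(x,\cdot)\in\cD(L,L)$ for all $x$, and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\beta_t$, $\partial_xf_t(x,a,\cdot)$ and $\partial_af_t(x,a,\cdot)$ belong to $\cD(L,L)$ for all $t,x,a$;
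\item $\Gamma_t(\theta,\cdot)\in\cD(L,L)$ for all $t,\theta$.
\end{enumerate}
\end{assump}

We say that the interaction has \emph{dimension $m$} if $\beta$ and $f$ depend on $\xi$ only through the joint law of $m$ fixed coordinates, and $g$ depends on $\mu$ only through the joint law of at most $m$ coordinates. One can always take $m=n+\ell$. Put
\[
r^{(0)}_N=N^{-\lambda_0(m)}\times\begin{cases}\log N,&m=4,\\1,&m\ne4,\end{cases}\qquad
r^{(1)}_N=N^{-\lambda_1(m)}\times\begin{cases}(\log N)^2,&m=2,\\\log N,&m=8,\\1,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:basic} and \ref{as:mono} hold, and let the interaction have dimension $m$. Then the MFG has a unique MFE. Moreover, there are constants $N_0\ge2$ and $C$ such that the following hold for $N\ge N_0$, uniformly over all NE of the $N$-player game.
\begin{enumerate}[label=(\alph*)]
\item $\Err_N\to0$. If $\mu_0\in\cP_q$ for some $q>4$, then $\Err_N\le Cr^{(0)}_N$.
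\item Under Assumption \ref{as:C11}, $\Err_N\le CN^{-1/2}$. If in addition $\mu_0\in\cP_q$ for some $q>8/3$, then $\Err_N\le Cr^{(1)}_N$.
\item Under Assumption \ref{as:smooth}, $\Err_N\le C/N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $m\ge1$ and $j\in\{0,1\}$. There are $N_*$ and $c_*>0$, depending only on $m$, such that for every integer $N_1\ge N_*$ there is a game with $n=\ell=m$, $T=1$ and interaction dimension $m$ having the following properties.
\begin{enumerate}[label=(\roman*)]
\item The law $\mu_0$ is supported in $[0,1]^m$. Assumptions \ref{as:basic} and \ref{as:mono} hold with $\kappa=0$, and so does Assumption \ref{as:C11} if $j=1$, all with constants depending only on $m$. The game also satisfies \cite[Assumptions 2.4, 2.6 and 2.12]{BH}.
\item For every $N$ there is exactly one NE.
\item For all $k\ge1$ and $N_k=2^{k^2-1}N_1$, we have $\Err_{N_k}\ge c_*^k\,N_k^{-\lambda_j(m)}$.
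\end{enumerate}
\end{theorem}

The case $k=1$ shows that the rates $r^{(j)}_N$ have the optimal order, apart from the logarithms. Since $c_*^k=N_k^{-o(1)}$, the exponents cannot be improved even if the constant is allowed to depend arbitrarily on the game. The rate in (c) is also optimal; see Remark \ref{rem:LQ}.

Theorem \ref{thm:main} requires neither uniqueness nor symmetry of the NE. Existence and uniqueness, the latter left open in \cite[Remark 2.16]{BH}, hold under the following conditions.

\begin{proposition}\label{prop:NE}
Let Assumptions \ref{as:basic}, \ref{as:mono} and \ref{as:C11} hold. Suppose that $\beta_t(\xi)$ is an affine function of the mean of $\xi$, and that $D_t^\top D_t\ge L^{-1}I$. Then, for all large $N$, there is exactly one NE.
\end{proposition}

\begin{remark}
Assumption \ref{as:smooth}(ii) asks for one derivative where \cite[Assumption 2.13]{BH} asks for two, but it includes $\Lambda$ among the coefficients. For the estimate on the states, $\Lambda$ can be omitted (Remark \ref{rem:states}). For the estimate on the controls it cannot: Remark \ref{rem:Lambda} shows that a condition on $\Lambda$ is also needed in \cite[Theorem 2.14]{BH}.

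We do not determine the powers of the logarithms in the three critical cases. The games of Theorem \ref{thm:lower} have degenerate noise, as \cite{BH} allows, and we make no claim of optimality within the smaller class of uniformly elliptic games.
\end{remark}

\section{Characterization of equilibria via the stochastic maximum principle}\label{sec:smp}
Assumptions \ref{as:basic} and \ref{as:mono} are in force in this section and the next.

\subsection{The maximum principle for the $N$-player game}
We attach only one adjoint process to each player. Given a profile $\bs\alpha$ with states $\bs X$, solve the linear BSDE
\begin{equation}\label{eq:adjN}
dY^i_t=-\partial_xH_t(\Theta^i_t,\alpha^i_t,\xi^N_t)\,dt+\sum_{k=0}^NZ^{i,k}_tdW^k_t,\qquad Y^i_T=G(X^i_T,L^N(\bs X_T)),
\end{equation}
where $\Theta^i=(X^i,Y^i,(Z^{i,i},Z^{i,0}))$. Put $\zeta^i(\bs\alpha)_t=\partial_aH_t(\Theta^i_t,\alpha^i_t,\xi^N_t)$.

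\begin{lemma}\label{lem:grad}
The G\^ateaux gradient of $J^i$ with respect to $\alpha^i$ is $\nabla_iJ^i=\zeta^i+R^i$, where
\[
\|R^i(\bs\alpha)\|\le\frac CN\big(1+\|\alpha^i\|+\|\bs\alpha\|_\av\big).
\]
Under the hypotheses of Proposition \ref{prop:NE}, also $\|\Delta R^i\|\le\frac CN(\|\Delta\alpha^i\|+\|\Delta\bs\alpha\|_\av)$.
\end{lemma}
\begin{proof}
Perturb $\alpha^i$ in the direction $\eta$. The derivative of $X^j$ is $\delta_{ij}V+U^j$, where $V$ and $U^j$ start from $0$ and solve
\[
dV=(AV+D\eta)\,d\bW^i,\qquad dU^j=\Big(AU^j+\frac1N\sum_k\partial_\xi\beta(\xi^N)(X^k,\alpha^k)\,w^k\Big)d\bW^j,
\]
with $w^k=(\delta_{ik}V+U^k,\delta_{ik}\eta)$. The last sum, including the factor $1/N$, is at most $\frac LN(|V|+|\eta|+\sum_k|U^k|)$. Gronwall's lemma therefore gives
\begin{equation}\label{eq:VU}
\|V\|_{\mathbb S^2}\le C\|\eta\|,\qquad\max_j\|U^j\|_{\mathbb S^2}\le C\|\eta\|/N.
\end{equation}
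The growth conditions allow us to differentiate \eqref{eq:cost} under the expectation. With all derivatives evaluated at the arguments of player $i$, the result is the sum of
\begin{equation}\label{eq:duality}
\E\Big[\int_0^T(\partial_xf\cdot V+\partial_af\cdot\eta)\,dt+G\cdot V_T\Big]=\langle\zeta^i,\eta\rangle
\end{equation}
and
\begin{align*}
\langle R^i,\eta\rangle:={}&\E\int_0^T\Big(\partial_xf\cdot U^i+\frac1N\sum_k\partial_\xi f(X^k,\alpha^k)\cdot w^k\Big)dt\\
&+\E\Big[G\cdot U^i_T+\frac1N\sum_k\partial_\mu g(X^k_T)\cdot(\delta_{ik}V_T+U^k_T)\Big].
\end{align*}
The equality in \eqref{eq:duality} is It\^o's formula for $Y^i\cdot V$.

The bound on $R^i$ follows from \eqref{eq:VU}, the Cauchy--Schwarz inequality, linear growth, and the SDE estimate $\|X^k\|_{\mathbb S^2}\le C(1+\|\alpha^k\|+\|\bs\alpha\|_\av)$. If $\beta$ is affine, then $V$ and $U^j$ do not depend on $\bs\alpha$. The same argument, with Lipschitz continuity in place of linear growth, then bounds $\Delta R^i$.
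\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:NE}]
We first show that $\bs\alpha\mapsto\bs\zeta(\bs\alpha)$ is a bijection whose inverse is Lipschitz for $\|\cdot\|_\av$, uniformly in $N$. Given $\bs\upsilon$, put $\pi^i=D(D^\top D)^{-1}\upsilon^i$ and $\hat\Theta^i=\Theta^i-(0,\pi^i)$. By \eqref{eq:residual}, the equation $\bs\zeta=\bs\upsilon$ is equivalent to $\alpha^i=\Lambda(\hat\Theta^i,L^N(\hat{\bs\Theta}))$ for all $i$.

With this substitution, \eqref{eq:state} and \eqref{eq:adjN} become an FBSDE with coefficients $B$, $\Sigma$ and $F+A^\top\pi^i$, evaluated at $(\hat\Theta^i,L^N(\hat{\bs\Theta}))$. The shifts cancel in differences, so \eqref{eq:mono} for empirical measures allows us to apply Lemma \ref{lem:cont}. Lemma \ref{lem:stab} gives Lipschitz dependence on $\bs\upsilon$.

By Lemma \ref{lem:grad}, the map $\bs\alpha\mapsto\bs\zeta^{-1}(-\bs R(\bs\alpha))$ is a contraction for large $N$. So exactly one profile satisfies $\nabla_iJ^i=0$ for all $i$. It remains to show that $J^i$ is convex in $\alpha^i$.

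Add $\eta$ to $\alpha^i$. Then $X^j$ changes by exactly $\delta_{ij}V+U^j$. By \eqref{eq:VU}, \eqref{eq:duality} and Lemma \ref{lem:grad},
\[
\langle\Delta\nabla_iJ^i,\eta\rangle\ge I-CN^{-1/2}\|\eta\|^2,\qquad I:=\E\Big[\int_0^T(\Delta\partial_xf\cdot V+\Delta\partial_af\cdot\eta)\,dt+\Delta G\cdot V_T\Big].
\]
In $I$, the measures are frozen and $(X^i,\alpha^i)$ is moved by $(V,\eta)$.

Since $D^\top$ is onto, every $\xi$ has the form $\varphi_t(\rho)$, and every $a$ has the form $\Lambda_t((x,p),\rho)$. Thus \eqref{eq:frozen} says that the integrand in $I$ is at least $\cK_t(V,AV+D\eta)+c|V|^2$. It\^o's formula gives $\E\int_0^T\cK_t\,dt=\kappa_T\E|V_T|^2$. Hence $I\ge cS$, where $S=\|V\|^2+\E|V_T|^2$. Strong convexity in $a$ also gives $I\ge\frac\gamma2\|\eta\|^2-CS$. Together these yield $I\ge\|\eta\|^2/C$, which proves convexity for large $N$.
\end{proof}

\subsection{The maximum principle for the mean field game}
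With $\rho_t=\cL^1(\Theta_t)$ and $\mu_t=\cL^1(X_t)$, consider the system
\begin{equation}\label{eq:MKV}
\begin{cases}
dX_t=B_t(\Theta_t,\rho_t)\,dt+\Sigma_t(\Theta_t,\rho_t)\,d\oW_t,&X_0\text{ given},\\
dY_t=-F_t(\Theta_t,\rho_t)\,dt+Z_t\,d\oW_t,&Y_T=G(X_T,\mu_T).
\end{cases}
\end{equation}

\begin{theorem}\label{thm:MFE}
System \eqref{eq:MKV} has a unique solution. The control $\alpha_t=\Lambda_t(\Theta_t,\rho_t)$, with $\xi_t=\varphi_t(\rho_t)$, is the unique MFE.
\end{theorem}
\begin{proof}
Applying \eqref{eq:mono} conditionally on $W^0$ verifies the hypotheses of Lemma \ref{lem:cont}, which gives the first claim. For any MFE, the duality \eqref{eq:duality} for the representative player shows that $\partial_aH=0$. By \eqref{eq:residual}, applied conditionally, its state and adjoint processes solve \eqref{eq:MKV}. It remains to prove that $\alpha$ is optimal.

Fix $t$, $\rho$, $\xi=\varphi_t(\rho)$, $\theta=(x,p)$ and $a=\Lambda_t(\theta,\rho)$. For increments $\Delta x,\Delta a$, put $\Delta\bb=A\Delta x+D\Delta a$. We claim that
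\begin{equation}\label{eq:arrow}
H_t((x+\Delta x,p),a+\Delta a,\xi)-H_t(\theta,a,\xi)-F_t(\theta,\rho)\cdot\Delta x\ge\tfrac12\cK_t(\Delta x,\Delta\bb).
\end{equation}
For $r\in[0,1]$, let $x_r=x+r\Delta x$. Let $u(r)$ be the minimum of $H_t((x_r,p),\cdot,\xi)$ over $a+r\Delta a+\ker D$, attained at $a_r$. Then $a_0=a$. Also $\partial_af_t(x_r,a_r,\xi)$ lies in the range of $D^\top$, so $a_r=\Lambda_t(\theta_r,\rho)$ for some $\theta_r=(x_r,p_r)$. The envelope theorem gives
\[
u'(r)=F_t(\theta_r,\rho)\cdot\Delta x-(p_r-p)\cdot\Delta\bb.
\]
The values of $(B,\Sigma)$ at $\theta_r$ and $\theta$ differ by $r\Delta\bb$. Hence \eqref{eq:frozen} gives $u'(r)-F_t(\theta,\rho)\cdot\Delta x\ge r\cK_t(\Delta x,\Delta\bb)$. Integrating in $r$ proves \eqref{eq:arrow}.

Likewise, \eqref{eq:frozen} gives $g(x+\Delta x,\mu)-g(x,\mu)\ge G(x,\mu)\cdot\Delta x-\frac{\kappa_T}2|\Delta x|^2$. Let $\alpha'$ be a competing control, with state $X+\Delta X$. These two inequalities and It\^o's formula for $Y\cdot\Delta X$ yield
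\[
J(\alpha')-J(\alpha)\ge\frac12\E\Big[\int_0^T\cK_t(\Delta X_t,\Delta\bb_t)\,dt-\kappa_T|\Delta X_T|^2\Big]=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We begin with the pointwise estimate for the solution of \eqref{eq:MKV}.

\begin{proposition}\label{prop:pointwise}
We have
\begin{equation}\label{eq:pointwise}
|Y_t|+|Z_t|+|\alpha_t|\le C\big(1+|X_t|+M_2(\mu_t)\big),\qquad dt\otimes\Pp\text{-a.e.}
\end{equation}
Moreover, $\sup_tM_2(\mu_t)$ has finite moments of all orders. If $\mu_0\in\cP_q$ with $q\ge2$, then $\E\sup_t|X_t|^q\le C$.
\end{proposition}
\begin{proof}
Enlarge the space by an independent copy $\tilde W=(\tilde W^1,\tilde W^0)$ of $\oW$. Let $(\cG_t)$ be generated by $X_0,\oW,\tilde W$, and let $(\cG^0_t)$ be generated by $W^0,\tilde W^0$. In this proof $\E^1$ and $\cL^1$ condition on $\cG^0_T$. For $\cG_t$-measurable variables this is the same as conditioning on $\cG^0_t$. In particular $\E^1$ commutes with $\E[\,\cdot\,|\cG_t]$.

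\emph{Step 1: two conditional inequalities.} Let $\Theta'$ be $(\cG_t)$-adapted and solve the equations \eqref{eq:MKV} on $[\tau,T]$, with its own conditional law, up to additive errors bounded by a constant $\eps$. Put $V=\Delta X_\tau\cdot\Delta Y_\tau+\kappa_\tau|\Delta X_\tau|^2$. We claim that
\begin{equation}\label{eq:two}
\E^1|\Delta Y_\tau|^2\le C_0\E^1V+C\eps^2,\qquad|\Delta Y_\tau|^2\le C_0V+C\,\E^1|\Delta X_\tau|^2+C\eps^2,
\end{equation}
with $C_0$ from Lemma \ref{lem:stab}. Apply that lemma to $\mathbf 1_S\Delta\Theta$ for arbitrary $S\in\cG^0_\tau$. This gives the first inequality. After Young's inequality it also gives
\begin{equation}\label{eq:condbound}
\E\Big[|\Delta X_T|^2+\int_\tau^T|\Delta\Theta_t|^2dt\,\Big|\,\cG^0_\tau\Big]\le C\,\E^1|\Delta X_\tau|^2+C\eps^2.
\end{equation}
Next, in the equations for $\Theta'$, replace its conditional law by that of $\Theta$. The new errors are bounded by $C(\E^1|\Delta\Theta_t|^2)^{1/2}$ and $C(\E^1|\Delta X_T|^2)^{1/2}$. By \eqref{eq:frozen}, Lemma \ref{lem:stab} now applies to $\mathbf 1_S\Delta\Theta$ for every $S\in\cG_\tau$. Together with \eqref{eq:condbound}, this gives the second inequality.

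\emph{Step 2: the bound on $Y$.} Take $\Theta'=0$, for which $\eps\le C$. The second inequality in \eqref{eq:two} and Young's inequality give $|Y_\tau|\le C(1+|X_\tau|+M_2(\mu_\tau))$.

\emph{Step 3: resampling.} Fix $t<\tau=t+h\le T$. Let $\oW'$ have the increments of $\tilde W$ on $[t,\tau]$ and those of $\oW$ elsewhere. Let $\Theta'$ be the same function of $(X_0,\oW')$ that $\Theta$ is of $(X_0,\oW)$. Then $\Theta'=\Theta$ before time $t$, and \eqref{eq:two} holds with $\eps=0$.

Write $\Sigma_s$ for $\Sigma_s(\Theta_s,\rho_s)$, and use primes for the copy. Then
\begin{align*}
\Delta X_\tau&=\int_t^\tau\Sigma_s\,d\oW_s-\int_t^\tau\Sigma'_s\,d\tilde W_s+\int_t^\tau\Delta B_s\,ds,\\
\Delta Y_\tau&=\int_t^\tau Z_s\,d\oW_s-\int_t^\tau Z'_s\,d\tilde W_s-\int_t^\tau\Delta F_s\,ds.
\end{align*}
The two copies have the same law given $\cG_t$, and the two noises are independent. Therefore
\[
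\E[\Delta X_\tau\cdot\Delta Y_\tau|\cG_t]=2\,\E\Big[\int_t^\tau\Sigma_s\cdot Z_s\,ds\,\Big|\,\cG_t\Big]+R_{t,h},\qquad\E|R_{t,h}|\le C\sqrt h\;\E\int_t^\tau(1+|\Theta_s|^2)\,ds.
\]
By continuity of translations in $L^1$, it follows that $\frac1{2h}\E[\Delta X_\tau\cdot\Delta Y_\tau|\cG_t]\to\Sigma_t\cdot Z_t$ in $L^1(dt\otimes\Pp)$ as $h\to0$. In the same way $|\Delta X_\tau|^2$ and $|\Delta Y_\tau|^2$ give the limits $|\Sigma_t|^2$ and $|Z_t|^2$. Condition \eqref{eq:two} on $\cG_t$, divide by $2h$, and pass to the limit. Omitting $t$, we obtain a.e.
\begin{equation}\label{eq:Zineq}
\E^1|Z|^2\le C_0\,\E^1\big[Z\cdot\Sigma+\kappa|\Sigma|^2\big],\qquad|Z|^2\le C_0\big(Z\cdot\Sigma+\kappa|\Sigma|^2\big)+C\,\E^1|\Sigma|^2.
\end{equation}

\emph{Step 4: the bound on $Z$.} Put $\Theta^\circ=(X,Y,0)$ and $\Sigma^\circ=\Sigma(\Theta^\circ,\cL^1(\Theta^\circ))$. By \eqref{eq:mono} with $\Delta X=\Delta Y=0$,
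\[
\E^1\big[Z\cdot(\Sigma-\Sigma^\circ)+\kappa|\Sigma-\Sigma^\circ|^2\big]\le0.
\]
Since $\E^1|\Sigma-\Sigma^\circ|^2\le C\,\E^1|Z|^2$, the first inequality in \eqref{eq:Zineq} gives
\[
\E^1|Z|^2\le C_0\,\E^1\big[Z\cdot\Sigma^\circ+2\kappa(\Sigma-\Sigma^\circ)\cdot\Sigma^\circ+\kappa|\Sigma^\circ|^2\big]\le\tfrac12\E^1|Z|^2+C\,\E^1|\Sigma^\circ|^2.
\]
With Step 2, this shows $M_2(\rho_t)\le C(1+M_2(\mu_t))$.

Now repeat the computation without $\E^1$, using $\Sigma^\circ=\Sigma(\Theta^\circ,\rho)$, the frozen inequality \eqref{eq:frozen}, and the second inequality in \eqref{eq:Zineq}. It gives $|Z|^2\le C|\Sigma^\circ|^2+C\,\E^1|\Sigma|^2$. This bounds $Z$, and the linear growth of $\Lambda$ bounds $\alpha$.

\emph{Step 5: moments.} Let $u_t=\E^1|X_t|^2$, and let $\Sigma^0$ be the block of $\Sigma$ that multiplies $dW^0$. Conditioning It\^o's formula on the common noise gives
\[
du_t=\E^1\big[2X_t\cdot B_t+|\Sigma_t|^2\big]dt+2\,\E^1[X_t^\top\Sigma^0_t]\,dW^0_t.
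\]
By \eqref{eq:pointwise}, both coefficients are bounded by $C(1+u_t)$, and $u_0$ is deterministic. Localization, the Burkholder--Davis--Gundy inequality and Gronwall's lemma bound every moment of $\sup_tu_t$. The same argument bounds $\E\sup_t|X_t|^q$, since $|B_t|+|\Sigma_t|\le C(1+|X_t|+u_t^{1/2})$.
\end{proof}

From now on $\Theta^i$ denotes the $i$-th copy of the solution of \eqref{eq:MKV}. Define the sampling error
\begin{equation}\label{eq:EN}
\begin{split}
\cE_N={}&\E\int_0^T\big|\Gamma_t(\Theta^1_t,L^N(\bs\Theta_t))-\Gamma_t(\Theta^1_t,\rho_t)\big|^2dt\\
&+\E\big|G(X^1_T,L^N(\bs X_T))-G(X^1_T,\mu_T)\big|^2.
\end{split}
\end{equation}

\begin{proposition}\label{prop:compare}
For $N\ge N_0$, every NE satisfies $\Err_N\le C(\cE_N+N^{-2})$.
\end{proposition}
\begin{proof}
Let $\Theta^{N,i}$ and $\zeta^i$ be attached to the NE $\bs\alpha^N$ by \eqref{eq:adjN}. Put $\Delta\Theta^i=\Theta^{N,i}-\Theta^i$ and
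\[
\mathsf d_i^2=\|\Delta\Theta^i\|^2+\E|\Delta X^i_T|^2+\|\alpha^{N,i}-\alpha^i\|^2,\qquad\mathsf d^2=\frac1N\sum_i\mathsf d_i^2.
\]
At a NE we have $\zeta^i=-R^i$, so Lemma \ref{lem:grad} gives $\|\zeta^i\|\le\frac CN(1+\mathsf d_i+\mathsf d)$. Decompose the difference of the coefficients as
\begin{equation}\label{eq:decomp}
\Pi(\Theta^{N,i},\alpha^{N,i},\xi^N)-\Gamma(\Theta^i,\rho)=\big[\Gamma(\Theta^{N,i},L^N(\bs\Theta^N))-\Gamma(\Theta^i,L^N(\bs\Theta))\big]+\iota^i.
\end{equation}
Decompose the difference of the terminal values in the same way, and include its remainder in $\iota^i$. By \eqref{eq:empres} and exchangeability of the copies,
\begin{equation}\label{eq:iota}
\|\iota^i\|^2\le C\cE_N+CN^{-2}(1+\mathsf d_i^2+\mathsf d^2).
\end{equation}

Apply Lemma \ref{lem:stab} with $\tau=0$ to the vectors $N^{-1/2}(\Delta X^i)_i$ and $N^{-1/2}(\Delta Y^i)_i$, driven by $(W^0,\dots,W^N)$. Only the integrands against $W^i$ and $W^0$ are paired with the volatility of player $i$. So the hypotheses of the lemma follow from \eqref{eq:mono} for empirical measures. The last component of \eqref{eq:decomp} then controls the difference of the controls, and we get $\mathsf d^2\le\frac CN\sum_i\|\iota^i\|^2$. For $N\ge N_0$, \eqref{eq:iota} yields $\mathsf d^2\le C(\cE_N+N^{-2})$.

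Now fix $i$. In the bracket in \eqref{eq:decomp}, replace $L^N(\bs\Theta^N)$ by $L^N(\bs\Theta)$, and do the same at the terminal time. This adds at most $C\mathsf d$ to the norm of the remainder. By \eqref{eq:frozen}, Lemma \ref{lem:stab} applies to player $i$ alone, and gives $\mathsf d_i^2\le C(\|\iota^i\|^2+\mathsf d^2)$. Using \eqref{eq:iota} again, we obtain $\mathsf d_i^2\le C(\cE_N+N^{-2})$ for $N\ge N_0$. Finally, \eqref{eq:decomp} and Doob's inequality give the same bound for $\E\sup_t|\Delta X^i_t|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim is Theorem \ref{thm:MFE}. By Proposition \ref{prop:compare}, it remains to estimate $\cE_N$.

Put $h=(\beta,\partial_xf,\partial_af)$. Define $\cE_N'$ as in \eqref{eq:EN}, with the difference of the values of $\Gamma$ replaced by
\[
h_t(X^1_t,\alpha^1_t,L^N(\bs X_t,\bs\alpha_t))-h_t(X^1_t,\alpha^1_t,\xi_t).
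\]
The copies satisfy $\Gamma_t(\Theta^i_t,\rho_t)=\Pi_t(\Theta^i_t,\alpha^i_t,\xi_t)$ and $\partial_aH_t(\Theta^i_t,\alpha^i_t,\xi_t)=0$. Hence \eqref{eq:empres} and exchangeability give $\cE_N\le C\cE'_N$.

We may regard $h$ and $G$ as functions of a law on $\R^m$. Setting the unused coordinates equal to zero shows that their regularity is preserved. Proposition \ref{prop:pointwise} gives
\begin{equation}\label{eq:moments}
\E\Big[\int_0^TM_2(\rho_t)^4dt+M_2(\mu_T)^4\Big]\le C,\qquad\E\Big[\int_0^TM_q(\xi_t)^qdt+M_q(\mu_T)^q\Big]\le C,
\end{equation}
the second bound holding when $\mu_0\in\cP_q$.

For (a), use the Lipschitz continuity of $h$ and $G$, and condition on $W^0$. For the empirical measure $\mu^N$ of an i.i.d.\ sample from $\mu\in\cP_2(\R^m)$, the quantity $\E\cW_2^2(\mu^N,\mu)$ tends to $0$ and is at most $4M_2(\mu)^2$. Dominated convergence gives $\cE'_N\to0$. For $q>4$, \cite[Theorem 1]{FG} states that $\E\cW_2^2(\mu^N,\mu)\le CM_q(\mu)^2r^{(0)}_N$. With \eqref{eq:moments}, this proves (a).

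For (b) and (c), replace the first point of each empirical measure by a further conditionally independent copy. By Lipschitz continuity, this changes $\cE_N^{1/2}$ and $(\cE'_N)^{1/2}$ by $O(N^{-1/2})$. Given $W^0$ and $\Theta^1_t$, the sample is now i.i.d.

Under Assumption \ref{as:C11}, apply Proposition \ref{prop:sampling}(i) to $\beta$, and Proposition \ref{prop:sampling}(ii) to $\partial_xf$, $\partial_af$ and $G$. Under Assumption \ref{as:smooth}, apply Proposition \ref{prop:sampling}(i) to $G$ and to either $h$ or $\Gamma$. Integrating with the help of \eqref{eq:moments} proves (b) and (c).
\end{proof}

\begin{remark}\label{rem:states}
Since $\cE_N\le C$, the proof of Proposition \ref{prop:compare} gives $\mathsf d_i\le C$, and hence $\|\zeta^i\|\le C/N$. With this known, the estimates for $\Delta\Theta^i$ and $\sup_t|\Delta X^i_t|$ use only the components $B,\Sigma,F$ of \eqref{eq:decomp}. So the bound $C/N$ for the states holds even if $\Lambda$ is omitted from Assumption \ref{as:smooth}(ii).
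\end{remark}

\section{Examples attaining the rates}\label{sec:example}
This section proves Theorem \ref{thm:lower}. Constants now depend only on $m$. The interaction is a functional that vanishes at an atomic law but detects the fluctuations of the masses of its atoms.

\subsection*{The initial law}
For $j=0$, put $\vartheta=0$ if $m\le4$ and $\vartheta=1$ if $m>4$. For $j=1$, put $\vartheta=0$, $\frac13$ or $1$ according as $m\le2$, $2<m\le8$ or $m>8$. Let $P_k$ be the largest power of $2^m$ not exceeding $(2^{-k}N_k)^\vartheta$, and set
\[
r_k=2^{-k-1}P_k^{-1/m},\qquad w_k=2^{-k}/P_k,\qquad s_k=(w_k/N_k)^{1/2},\qquad v_k=r_k^2P_ks_k.
\]
The $r_k$ are decreasing powers of two. Also $N_kw_k\ge1$, $w_k\le\frac12$ and $v_k\le r_k^2$. Define
\[
\mathcal Z_k=(2^{-k},0,\dots,0)+r_k\{0,\dots,P_k^{1/m}-1\}^m,\qquad\mu_0=\sum_{k\ge1}w_k\sum_{z\in\mathcal Z_k}\delta_z.
\]
The open balls of radius $r_k/2$ about the points of $\mathcal Z_k$ are disjoint, and each contains just one atom of $\mu_0$.

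\subsection*{The functional}
Fix a smooth $\psi:\R^m\to[0,1]$ with $\psi(0)=1$, supported in the open ball of radius $\frac12$. Put $\eta=\psi(1-\psi)$. A nonnegative function $u$ with bounded Hessian satisfies $|\nabla u|^2\le Cu$. Applying this to $\psi$ and to $1-\psi$ gives
\begin{equation}\label{eq:glaeser}
|\nabla\psi|^2+|\nabla\eta|^2\le C\eta.
\end{equation}
Fix also a smooth $\chi:\R^2\to[0,1]$ with $\chi(0,0)=1$, supported in $(-\frac12,\frac12)^2$. Omitting the index $k$, let $\psi_z=\psi((\cdot-z)/r)$ and $\eta_z=\eta((\cdot-z)/r)$, and define
\[
\Phi(\nu)=1-\frac1P\sum_{z\in\mathcal Z}\chi\Big(\frac{\int\psi_z\,d\nu-w}{s},\ \frac{\int\eta_z\,d\nu}{s}\Big)\in[0,1].
\]

\begin{lemma}\label{lem:Phi}
We have $\Phi_k(\mu_0)=0$, and $\partial\Phi_k(\nu)$ vanishes at the atoms of $\mu_0$ for every $\nu$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $|\partial\Phi|\le Cr/v$, and $\partial\Phi(\nu)(u)$ is Lipschitz in $(\nu,u)$ with constant $C/(v\sqrt s)$;
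\item the lift of $\Phi$ to $L^2$ has a gradient that is bounded by $C/\sqrt v$ and Lipschitz with constant $C/v$;
\item $\E\,\Phi_k(L^{N_k}(\bs X_0))\ge c_0$ for an absolute constant $c_0>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi_{1,z}(\nu)$ and $\chi_{2,z}(\nu)$ be the partial derivatives of $\chi$ at the argument of the $z$-th summand. Then
\[
\partial\Phi(\nu)(u)=-\frac1{Ps}\sum_z\big(\chi_{1,z}(\nu)\nabla\psi_z(u)+\chi_{2,z}(\nu)\nabla\eta_z(u)\big).
\]
For each $u$, at most one term is nonzero. This gives the initial claims, the bound in (i), and the Lipschitz constant $C/v$ in $u$.

The $z$-th summand and all derivatives of $\chi$ in it vanish unless $\int\eta_z\,d\nu\le s$. In that case, \eqref{eq:glaeser} gives
\begin{equation}\label{eq:local}
\int\big(|\nabla\psi_z|^2+|\nabla\eta_z|^2\big)\,d\nu\le Cs/r^2.
\end{equation}
Summing over $z$ gives $\|\partial\Phi(\nu)\|_{L^2(\nu)}^2\le C/(Psr^2)=C/v$.

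Now let $U$ have law $\nu$, and let $E_z$ be the event that $U$ lies in the ball about $z$. By \eqref{eq:local}, the derivative of $\chi_{i,z}$ along $U+\tau V$ at $\tau=0$ is at most $Cr^{-1}s^{-1/2}\|V\mathbf 1_{E_z}\|_{L^2}$. This gives the Lipschitz constant $C/(Pr^2s^{3/2})$ in $\nu$, and completes (i).

Using \eqref{eq:local} once more, the derivative of the lifted gradient along $U+\tau V$ has $L^2$ norm at most $Cv^{-1}\|V\mathbf 1_{E_z}\|_{L^2}$ on $E_z$. It vanishes outside these disjoint events. Summing the squares proves (ii).

For (iii), write $N=N_k$. The variable $N\int\psi_z\,dL^N(\bs X_0)$ is binomial with parameters $(N,w)$. Its variance is at least $Nw/2\ge\frac12$, so its fourth central moment is at most five times the square of its variance. By the Paley--Zygmund inequality, it differs from $Nw$ by at least $\frac12\sqrt{Nw}$ with probability at least $c_0=1/20$. On this event the $z$-th summand vanishes.
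\end{proof}

Let $\eps_k$ be the largest power of two such that
\[
\eps_k^2\le v_k\quad\text{if }j=0,\qquad\qquad\eps_k^2\le\min\{v_k\sqrt{s_k},\ v_k^2/r_k^2\}\quad\text{if }j=1.
\]
In both cases $\eps_k^2\le v_k\le r_k^2$. Up to factors $C^{\pm k}$, we have $P=N^\vartheta$ and
\[
v=P^{\frac12-\frac2m}N^{-\frac12},\qquad v\sqrt s=P^{\frac14-\frac2m}N^{-\frac34},\qquad v^2/r^2=P^{1-\frac2m}N^{-1}.
\]
Our choice of $\vartheta$ therefore gives
\begin{equation}\label{eq:epsk}
\eps_k^2\ge C^{-k}N_k^{-\lambda_j(m)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $I_k=[1-2^{1-k},1-2^{-k})$. For $t\in I_k$, put
\[
\Psi_t(x,\nu)=\eps_k^2\sin(2\pi e^tx_1/\eps_k)\,\Phi_k(\nu^{(t)}),
\]
where $\nu^{(t)}$ is the image of $\nu$ under $a\mapsto-e^ta$. Put $\Psi_1=0$. With $\nu$ denoting the control marginal of $\xi$, and $\delta>0$ small, consider the game
\[
b=a,\qquad\sigma=\sigma^0=0,\qquad f_t=\tfrac12|x|^2+\tfrac12|a|^2+\delta\Psi_t(x,\nu),\qquad g=\tfrac12|x|^2.
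\]

\emph{Step 1: the assumptions.} By Lemma \ref{lem:Phi} and $\eps_k^2\le v_k$, the map $\partial_x\Psi$ is $C$-Lipschitz and $|\partial_\nu\Psi|\le C$. If $j=1$, then $\partial_\nu\Psi$ is $C$-Lipschitz in all its arguments, by Lemma \ref{lem:Phi}(i) and the definition of $\eps_k$. We have $\Lambda=B=-y$. With $\kappa=0$ and small $\delta$,
\[
\E\,\cM_t=\E\big[|\Delta X|^2+|\Delta Y|^2+\delta\,\Delta X\cdot\Delta\partial_x\Psi_t\big]\ge\tfrac12\E|\Delta X|^2.
\]
The cost is separable, convex in $x$, and independent of the state marginal. This proves (i).

The MFE is $X_t=e^{-t}X_0$, $\alpha_t=-X_t$. Indeed, for this control $\nu_t^{(t)}=\mu_0$, so $\Psi_t(\cdot,\nu_t)=0$. The control is optimal for the remaining linear-quadratic problem, with adjoint process $Y=X$.

\emph{Step 2: the $N$-player game.} For any profile,
\begin{equation}\label{eq:gradex}
\begin{split}
\nabla_iJ^i(\bs\alpha)_t={}&\alpha^i_t+\frac\delta N\,\partial_\nu\Psi_t(X^i_t,L^N(\bs\alpha_t))(\alpha^i_t)\\
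&+\E\Big[X^i_1+\int_t^1\big(X^i_\tau+\delta\,\partial_x\Psi_\tau(X^i_\tau,L^N(\bs\alpha_\tau))\big)d\tau\,\Big|\,\mathcal F^N_t\Big].
\end{split}
\end{equation}
For $\delta=0$, the map $\nabla J=(\nabla_iJ^i)_i$ is Lipschitz and $1$-strongly monotone for $\|\cdot\|_\av$.

The terms containing $\delta$ are $C\delta$-Lipschitz for this norm, uniformly in $N$. For $\partial_x\Psi$ this was shown in Step 1. For the term with $\partial_\nu\Psi$, use Lemma \ref{lem:Phi}(ii). It shows that $\eps_k|\partial\Phi_k|\le C\sqrt N$ at each point of an $N$-point empirical measure. It also shows that the vector of the values of $\eps_k^2\partial\Phi_k$ at these points is a $C$-Lipschitz function of the points.

So, for small $\delta$, the map $\nabla J$ is $C$-Lipschitz and strongly monotone. It has a unique zero $\bs\alpha^N$. Each $J^i$ is convex in $\alpha^i$, as one sees by varying only that control. This proves (ii). It also shows that, for the profile $\bs\alpha$ of copies,
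\begin{equation}\label{eq:lowerres}
\Err_N\ge\|\bs\alpha^N-\bs\alpha\|_\av^2\ge C^{-1}\|\nabla J(\bs\alpha)\|_\av^2.
\end{equation}

\emph{Step 3: the gradient at the copies.} Take $N=N_k$ and $\alpha^i_t=-e^{-t}X^i_0$. In \eqref{eq:gradex}, the terms without $\delta$ cancel, and the term with $\partial_\nu\Psi$ vanishes by Lemma \ref{lem:Phi}. The first coordinate of $\nabla_iJ^i(\bs\alpha)_t$ is therefore
\[
2\pi\delta\sum_{l\ge1}\eps_l\cos(2\pi X^i_{0,1}/\eps_l)\,\Phi_l(L^N(\bs X_0))\int_{I_l\cap[t,1]}e^\tau d\tau.
\]
Suppose that $X^i_0\in\mathcal Z_k$ and that $t$ lies in the first half of $I_k$. Only indices $l\ge k$ contribute. For these, $\eps_l\le r_l\le r_k$ are powers of two and $X^i_{0,1}\in r_k\mathbb Z$, so every cosine equals $1$. The displayed quantity is thus at least $\delta2^{-k}\eps_k\Phi_k(L^N(\bs X_0))$.

Let $\hat p$ be the fraction of players that start in $\mathcal Z_k$. Chebyshev's inequality gives $\Pp(\hat p<2^{-k-1})\le4/(2^{-k}N_k)\le8/N_1$. For $N_1\ge N_*:=16/c_0^2$, Lemma \ref{lem:Phi}(iii) then gives
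\[
\|\nabla J(\bs\alpha)\|_\av^2\ge\tfrac12\delta^28^{-k}\eps_k^2\,\E\big[\hat p\,\Phi_k(L^N(\bs X_0))^2\big]\ge\tfrac18\delta^2c_0^2\,16^{-k}\eps_k^2.
\]
Together with \eqref{eq:epsk} and \eqref{eq:lowerres}, this proves (iii).
\end{proof}

\begin{remark}\label{rem:LQ}
Replace $\Psi$ by $x\cdot\int a\,\nu(da)$, and let $\mu_0$ be centered with positive variance. Assumption \ref{as:smooth}(i) holds, the MFE is unchanged, and Step 2 still applies. At the copies,
\[
\nabla_iJ^i(\bs\alpha)_t=-\delta(e^{-t}-e^{-1})\frac1N\sum_lX^l_0+\frac\delta Ne^{-t}X^i_0.
\]
By \eqref{eq:lowerres}, $\liminf_NN\,\Err_N>0$. So Theorem \ref{thm:main}(c) is optimal.
\end{remark}

\begin{remark}\label{rem:Lambda}
Take $j=1$, the same $\mu_0$ and $g$, $b=\sigma=\sigma^0=0$, and
\[
f_t=\tfrac12|x|^2+\tfrac12|a|^2+\delta\eps_k^2\sin(2\pi a_1/\eps_k)\,\Phi_k(\mu)\qquad(t\in I_k),
\]
where $\mu$ is the state marginal. Then $B=\Sigma=0$ and $F=G=x$, and all hypotheses of \cite[Theorem 2.14]{BH} hold for small $\delta$. The MFE control is $0$. In the NE each player minimizes $f_t$ pointwise, so $|\alpha^{N,i}_t|\ge C^{-1}\eps_k\Phi_k(L^N(\bs X_0))$ on $I_k$. At $N=N_k$, the squared error of the controls is at least $C^{-k}N_k^{-\lambda_1(m)}$, which is not $O(1/N_k)$ when $m\ge3$. Thus the control estimate in that theorem needs a smoothness condition on $\Lambda$.
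\end{remark}

\appendix
\section{Stability and well-posedness of monotone FBSDEs}\label{app:fbsde}
We record the monotonicity argument of \cite{HP,PW} in the form used above. The dimensions of the processes and of the Brownian motion $W$ are arbitrary here, and the constants do not depend on them. On $[\tau,T]$, let $x,y\in\mathbb S^2$ and $z\in\mathbb H^2$ satisfy
\begin{equation}\label{eq:abstract}
dx=(b+\iota^1)\,dt+(s+\iota^2)\,dW,\qquad dy=-(\phi+\iota^3)\,dt+z\,dW,\qquad y_T=\psi+\iota^4.
\end{equation}
We call $\iota$ the input, and put $\|\iota\|^2=\E[\int_\tau^T|(\iota^1,\iota^2,\iota^3)|^2dt+|\iota^4|^2]$. The hypotheses are that, for some $L'$ and a.e.\ $t$,
\begin{equation}\label{eq:hyp}
\begin{aligned}
\E|(b_t,s_t,\phi_t)|^2&\le L'\,\E|(x_t,y_t,z_t)|^2,&\qquad\E\,\cM_t(x_t,y_t,z_t;b_t,s_t,\phi_t)&\ge c\,\E|x_t|^2,\\
\E|\psi|^2&\le L'\,\E|x_T|^2,&\E[x_T\cdot\psi]&\ge(c-\kappa_T)\,\E|x_T|^2.
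\end{aligned}
\end{equation}

\begin{lemma}\label{lem:stab}
Under \eqref{eq:abstract} and \eqref{eq:hyp} there are $C_0,C>0$, depending only on $L'$, $c$, $T$ and $\|\kappa\|_{C^1}$, such that
\[
\E\Big[|y_\tau|^2+|x_T|^2+\int_\tau^T|(x_t,y_t,z_t)|^2dt\Big]\le C_0\,\E\big[x_\tau\cdot y_\tau+\kappa_\tau|x_\tau|^2\big]+C\|\iota\|^2.
\]
\end{lemma}
\begin{proof}
Put $\mathcal X=\E[|x_T|^2+\int_\tau^T|x|^2dt]$ and $\mathcal Y=\E[|y_\tau|^2+\int_\tau^T(|y|^2+|z|^2)dt]$. It\^o's formula for $e^{\lambda t}|y_t|^2$, with $\lambda$ large, gives $\mathcal Y\le C(\mathcal X+\|\iota\|^2)$.

The drift of $x\cdot y+\kappa|x|^2$ is $-\cM_t$ plus terms that contain the input. Hence
\[
c\,\mathcal X\le\E\big[x_\tau\cdot y_\tau+\kappa_\tau|x_\tau|^2\big]+C\|\iota\|(\mathcal X+\mathcal Y)^{1/2}+C\|\iota\|^2.
\]
Insert the bound on $\mathcal Y$ and use Young's inequality. This bounds $\mathcal X$, and then $\mathcal Y$, by an expression of the required form.
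\end{proof}

\begin{lemma}\label{lem:cont}
Let the filtration be generated by $W$ and an independent initial $\sigma$-algebra. Let $(x,y,z)\mapsto(b,s,\phi)$ map $\mathbb H^2$ into $\mathbb H^2$, and let $x_T\mapsto\psi$ map $L^2$ into $L^2$. Suppose that differences of arguments and the corresponding differences of values always satisfy \eqref{eq:hyp}. Then \eqref{eq:abstract} has a unique solution on $[0,T]$ for every square-integrable initial value and input.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab}. For existence, put $K=c+\|\dot\kappa\|_\infty$ and consider, for $\lambda\in[0,1]$, the coefficients
\[
\big(\lambda b,\ \lambda s,\ \lambda\phi+(1-\lambda)Kx,\ \lambda\psi+(1-\lambda)cx_T\big).
\]
Since $\kappa\ge0$, the form $\cM_t$ is concave in $(b,s,\phi)$. So these coefficients satisfy \eqref{eq:hyp} with constants independent of $\lambda$. For $\lambda=0$, the forward equation is explicit and the backward equation is solved by martingale representation.

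Suppose that the system with parameter $\lambda$ is solvable for every input. To solve it for $\lambda'$, evaluate the difference between the two sets of coefficients at a given element $((x,y,z),x_T)$ of $\mathbb H^2\times L^2$, and add it to the input. By Lemma \ref{lem:stab}, the resulting solution map has Lipschitz constant at most $C|\lambda'-\lambda|$, with $C$ independent of $\lambda$. It is a contraction when $|\lambda'-\lambda|\le1/(2C)$, and finitely many such steps reach $\lambda=1$.
\end{proof}

\section{Functions of an empirical measure}\label{app:sampling}
Let $U^1,\dots,U^N$ be i.i.d.\ with law $\mu\in\cP_2(\R^m)$, where $N\ge2$, and let $\mu^N$ be their empirical measure. Put $\bias(\Phi)=|\E\,\Phi(\mu^N)-\Phi(\mu)|$.

\begin{lemma}\label{lem:taylor}
Let $\Phi\in\cD(L,K)$. For every $\nu$, the field $\partial\Phi(\nu)$ is the gradient of a function $\phi_\nu$. If $U$ and $U'$ have laws $\nu$ and $\nu'$, then
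\[
\Big|\Phi(\nu')-\Phi(\nu)-\int\phi_\nu\,d(\nu'-\nu)\Big|\le K\,\|U'-U\|_{L^1}\|U'-U\|_{L^2}.
\]
\end{lemma}
\begin{proof}
For any square-integrable $U,U'$, let $U_s=U+s(U'-U)$. The chain rule gives
\[
\Phi(\cL(U'))-\Phi(\cL(U))=\int_0^1\E\big[\partial\Phi(\cL(U_s))(U_s)\cdot(U'-U)\big]ds.
\]
Replacing $\cL(U_s)$ by $\nu$ changes the right side by at most $K\sup_s\cW_2(\cL(U_s),\nu)\|U'-U\|_{L^1}$.

Apply this to the measures $(1-\eps)\nu+\eps\delta_u$, moving only the added atom, as $u$ runs around a triangle. The left sides sum to zero. So $\eps$ times the circulation of $\partial\Phi(\nu)$ around the triangle is $O(\eps^{3/2})$. All such circulations therefore vanish, and $\phi_\nu(u)=\int_0^1\partial\Phi(\nu)(su)\cdot u\,ds$ is a potential. Taking $\cL(U)=\nu$ now gives the inequality.
\end{proof}

The product of an $L^1$ norm and an $L^2$ norm is the source of the exponent $3/4$ below. Moving a mass $\eps$ over a distance $r$ produces a remainder of at most $Kr^2\eps^{3/2}$.

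\begin{lemma}\label{lem:bias}
Let $\Phi\in\cD(L,K)$. Then $\bias(\Phi)\le2KM_2(\mu)^2N^{-1/2}$. If $q>8/3$ and $\mathfrak m:=1+M_q(\mu)^q<\infty$, then for every integer $k\ge0$,
\[
\bias(\Phi)\le C\big(L\,\mathfrak m^{1/2}a_k+K\,\mathfrak m\,b_k\big),
\]
where $C$ depends only on $m$ and $q$, and
\[
a_k=N^{-1/2}\sum_{l=0}^k2^{l(m/2-1)},\qquad b_k=\sum_{l\ge k}4^{-l}\min\{2^{lm/4}N^{-3/4},\,N^{-1/2}\}.
\]
\end{lemma}
\begin{proof}
For the first bound, pass from $\mu$ to $\mu^N$ by adding the independent centered increments $(\delta_{U^i}-\mu)/N$ one at a time. In Lemma \ref{lem:taylor}, each linear term has mean zero. Each remainder is at most $KN^{-3/2}\cW_2^2(\delta_{U^i},\mu)$, whose mean is at most $2KN^{-3/2}M_2(\mu)^2$.

For the second bound, let $S_0=[-1,1)^m$ and $S_j=[-2^j,2^j)^m\setminus[-2^{j-1},2^{j-1})^m$ for $j\ge1$. The masses $p_j=\mu(S_j)$ satisfy $p_j\le C\mathfrak m2^{-jq}$. Since $q>8/3$,
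\begin{equation}\label{eq:tails}
\sum_j2^jp_j^{1/2}\le C\mathfrak m^{1/2},\qquad\sum_j4^jp_j^{3/4}\le C\mathfrak m.
\end{equation}
Divide $[-2^j,2^j)^m$ into $2^{lm}$ congruent cubes and intersect them with $S_j$. Let $\mathcal Q_l$ be the collection of all such cells of positive $\mu$-measure, over all $j$. A cell $Q\in\mathcal Q_l$ contained in $S_j$ has diameter at most $C2^{j-l}$, and has at most $2^m$ subcells in $\mathcal Q_{l+1}$. Define
\[
\mu_{(l)}=\sum_{Q\in\mathcal Q_l}\mu^N(Q)\,\mu(\,\cdot\,|Q),\qquad\Delta_Q=(\mu_{(l+1)}-\mu_{(l)})|_Q\quad(Q\in\mathcal Q_l).
\]
Then $\E\cW_1(\mu_{(l)},\mu^N)\le C2^{-l}\sum_j2^jp_j\to0$ as $l\to\infty$.

Condition on the cells of $\mathcal Q_l$ that contain $U^1,\dots,U^N$, and let $N_Q=N\mu^N(Q)$. The signed measures $\Delta_Q$ are then independent and centered, and each has total mass zero. They vanish when $N_Q=0$. By the binomial variance formula, their total variations satisfy
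\begin{equation}\label{eq:TV}
\E\big[|\Delta_Q|^2\,\big|\,\text{cells}\big]\le2^mN_Q/N^2.
\end{equation}

\emph{Coarse scales.} We have $\E\cW_1(\mu,\mu_{(0)})\le C\sum_j2^j(p_j/N)^{1/2}$. By \eqref{eq:TV} and the Cauchy--Schwarz inequality,
\[
\E\cW_1(\mu_{(l)},\mu_{(l+1)})\le\sum_{Q\in\mathcal Q_l}\diam(Q)\,\E|\Delta_Q|\le C\sum_j2^{j-l}2^{lm/2}(p_j/N)^{1/2}.
\]
Since $\Phi$ is $L$-Lipschitz for $\cW_1$, \eqref{eq:tails} gives $|\E\,\Phi(\mu_{(k)})-\Phi(\mu)|\le CL\,\mathfrak m^{1/2}a_k$.

\emph{Fine scales.} For $l\ge k$, pass from $\mu_{(l)}$ to $\mu_{(l+1)}$ by adding the $\Delta_Q$ of the occupied cells one at a time, in a fixed order. All the intermediate measures are probability measures. Each step moves a mass of at most $|\Delta_Q|$ within $Q$.

In Lemma \ref{lem:taylor}, the linear term has conditional mean zero, and the remainder is at most $K\diam(Q)^2|\Delta_Q|^{3/2}$. By \eqref{eq:TV} and Jensen's inequality,
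\[
|\E\,\Phi(\mu_{(l+1)})-\E\,\Phi(\mu_{(l)})|\le CKN^{-3/2}\sum_j4^{j-l}\sum_{Q\in\mathcal Q_l,\,Q\subset S_j}\E\,N_Q^{3/4}.
\]
The inner sum is at most $2^{lm/4}(Np_j)^{3/4}$, by the Jensen and H\"older inequalities. It is also at most $Np_j\le Np_j^{3/4}$, because $N_Q$ is an integer. Summing over $j$ by \eqref{eq:tails}, and then over $l\ge k$, gives $CK\mathfrak m\,b_k$.
\end{proof}

\begin{proposition}\label{prop:sampling}
\begin{enumerate}[label=(\roman*)]
\item If $h\in\cD(L,L)$, then $\E|h(\mu^N)-h(\mu)|^2\le C(1+M_2(\mu)^4)/N$.
\item Let $u(w,\mu)$ be $C^1$, with $w$ in a Euclidean space. Suppose that $\partial_wu$ is $L$-Lipschitz in $w$, and that $\partial_\mu u$ is $L$-Lipschitz in all its arguments. Let $h=\partial_wu(w,\cdot)$. Then, uniformly in $w$,
\[
\E|h(\mu^N)-h(\mu)|^2\le C(1+M_2(\mu)^2)N^{-1/2}.
\]
For $q>8/3$, the left side is also at most $C(1+M_q(\mu)^q)\,r^{(1)}_N$.
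\end{enumerate}
\end{proposition}
\begin{proof}
We argue componentwise. If $h$ is $L$-Lipschitz for $\cW_1$, the Efron--Stein inequality gives
\[
\operatorname{Var}h(\mu^N)\le L^2M_2(\mu)^2/N.
\]
Together with the first bound in Lemma \ref{lem:bias}, this proves (i).

For (ii), let $h$ be the partial derivative in a coordinate direction $e$, and put
\[
\Phi_\eps=\frac{u(w+\eps e,\cdot)-u(w,\cdot)}{\eps}.
\]
Then $|\Phi_\eps-h|\le L\eps$ and $\Phi_\eps\in\cD(L,2L/\eps)$. Letting $\eps\to0$ shows that $h$ is $L$-Lipschitz for $\cW_1$, so the variance bound applies. Moreover $\bias(h)\le2L\eps+\bias(\Phi_\eps)$.

The first bound in Lemma \ref{lem:bias}, with $\eps^2=(1+M_2(\mu)^2)N^{-1/2}$, gives the first claim. The second bound, with $\eps^2=\mathfrak m\,b_k$, gives
\[
\bias(h)^2\le C\,\mathfrak m\,(a_k^2+b_k).
\]
It remains to choose $k$.
\begin{itemize}
\item If $m=1$, take $2^k\ge N$. Then $a_k^2+b_k\le C/N$.
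\item If $2\le m\le7$, take $2^k$ within a factor $2$ of $N^{1/(3m)}$. Then
\[
b_k\le C2^{-k(2-m/4)}N^{-3/4}\le CN^{-\frac23-\frac2{3m}}.
\]
For $m\ge3$, the term $a_k^2\le C2^{k(m-2)}/N$ obeys the same bound. For $m=2$, we have $a_k^2\le C(\log N)^2/N$.
\item If $m\ge8$, take $k=0$, so that $a_0^2=1/N$. Split the sum $b_0$ at $2^{lm}=N$. This gives $b_0\le CN^{-3/4}\log N$ for $m=8$, and $b_0\le CN^{-\frac12-\frac2m}$ for $m>8$.
\end{itemize}
In every case $a_k^2+b_k\le Cr^{(1)}_N$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.
\bibitem{BM} M. Bansil and A. R. M\'esz\'aros. Hidden monotonicity and canonical transformations for mean field games and master equations. \emph{Forum Math. Sigma}, 2025.
\bibitem{BH} E. Bayraktar and H. Horikawa. Quantitative convergence rates for extended mean field games with volatility control. arXiv:2601.07028, 2026.
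\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.
\bibitem{CD} R. Carmona and F. Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.
\bibitem{CST} J.-F. Chassagneux, {\L}. Szpruch and A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{DDJ} S. Daudin, F. Delarue and J. Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.} 287, 2024.
\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan. From the master equation to mean field game limit theory: a central limit theorem. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{DSS} S. Dereich, M. Scheutzow and R. Schottstedt. Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013.
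\bibitem{Dj} M. F. Djete. Mean field games of controls: on the convergence of Nash equilibria. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{GY} S. Geiss and J. Ylinen. Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. \emph{Mem. Amer. Math. Soc.} 272, 2021.
\bibitem{HP} Y. Hu and S. Peng. Solution of forward-backward stochastic differential equations. \emph{Probab. Theory Related Fields} 103, 1995.
\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.
\bibitem{JM1} J. Jackson and A. R. M\'esz\'aros. Quantitative convergence for displacement monotone mean field games of controls. arXiv:2507.17014, 2025.
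\bibitem{JM2} J. Jackson and A. R. M\'esz\'aros. Unconditional well-posedness of the master equation for monotone mean field games of controls. arXiv:2601.22845, 2026.
\bibitem{JT} J. Jackson and L. Tangpi. Quantitative convergence for displacement monotone mean field games with controlled volatility. \emph{Math. Oper. Res.}, 2024. arXiv:2304.04543.
\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.
\bibitem{LT} M. Lauri\`ere and L. Tangpi. Convergence of large population games to mean field games with interaction through the controls. \emph{SIAM J. Math. Anal.} 54, 2022.
\bibitem{LLLM} M. Li, H. Liao, X. Liu and C. Mou. On the fixed-point problem in mean field games of control. arXiv:2612.10524, 2026.
\bibitem{Mu} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062, 2026.
\bibitem{PW} S. Peng and Z. Wu. Fully coupled forward-backward stochastic differential equations and applications to optimal control. \emph{SIAM J. Control Optim.} 37, 1999.
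\bibitem{PT} D. Possama\"i and L. Tangpi. Non-asymptotic convergence rates for mean-field games: weak formulation and McKean--Vlasov BSDEs. \emph{Appl. Math. Optim.}, 2025.
\bibitem{RSZ} C. Reisinger, W. Stockinger and Y. Zhang. Path regularity of coupled McKean--Vlasov FBSDEs. arXiv:2011.06664, 2020.
\bibitem{ST} {\L}. Szpruch and A. Tse. Antithetic multilevel sampling method for nonlinear functionals of measure. \emph{Ann. Appl. Probab.} 31, 2021.
\end{thebibliography}

\end{document}
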